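\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\w}{\mathrm{w}}
\newcommand{\nei}{\mathcal N}
\newcommand{\Zobs}{Z^{\mathrm{obs}}}
\newcommand{\Yobs}{Y^{\mathrm{obs}}}
\newcommand{\pval}{\mathrm{pval}}
\newcommand{\pF}{p_{\mathrm{FCT}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\mS}{\mathcal S}
\newcommand{\ef}{\mathsf E_{\mathrm{foc}}}
\newcommand{\er}{\mathsf E_{\mathrm{rand}}}

\title{A Short Proof of Finite-Sample Validity for\\ Randomization Tests of Monotone Spillovers}
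\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Toulis test whether spillover effects are monotone by running a sequence of conditional randomization tests on a network and combining them with Fisher's rule. Their validity proof passes through a sharper null hypothesis and relies on several outside results. In this paper, we replace it with one elementary observation: under the null, the $p$-values lie above independent uniform variables, which are ranks of the statistic computed from the true potential outcomes. Validity of each test, the joint product bound and validity of Fisher's rule all follow at once, for any number of Monte Carlo draws and also under arbitrary designs. For uniform modules, we prove their main theorem as stated. For non-uniform modules, we show that the printed statement is false, and we prove it for the conditional distribution that their argument is meant to analyze.
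\end{abstract}

{\bf Keywords}: causal inference, coupling, interference, monotone spillover, randomization test

\section{Introduction}
In a network experiment, an untreated unit may respond to the number of its neighbors that are treated. A natural question is whether this response is monotone. Conditional randomization tests handle equalities between potential outcomes at two exposure levels \citep{athey,basse,puelz}, but monotonicity is a chain of inequalities and determines no missing outcome.

\citet{hlt}, henceforth HLT, address this by testing each link of the chain on its own part of the network. Their main result, Theorem~1, says that the resulting $p$-values are valid, that they are jointly stochastically larger than uniform, and that their Fisher combination is valid. The proof first treats an equality null through the conditioning mechanisms of \citet{basse}. It then passes to the inequality null following \citet{caughey}. Finally, it uses two lemmas quoted from \citet{rosenbaum}, one for the joint distribution and one for the combination.

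In this paper, we prove all three conclusions together, in less than a page and without citing any result. We rank the observed assignment among the reference draws according to the statistic that each of them would really have produced. With ties broken at random, these ranks are independent and exactly uniform, whether or not the null holds. The null is needed only to see that each $p$-value is at least its rank. The same argument proves HLT's Theorem~2, on arbitrary designs.

One qualification is necessary. HLT's sampler keeps the active focal units active, whereas their proof needs the set of these units to stay the same. The two requirements agree for uniform modules, which are the modules that their construction produces, and there we prove the theorem unchanged. For general modules they differ, and the printed test can reject a true null with probability close to one (Proposition~\ref{prop:printed}). The literal statement therefore admits no proof. We prove it for all modules once the sampler respects the conditioning event defined in HLT's own proof.

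Our argument is assembled from known ideas. The comparison between observed and true outcomes is due to \citet{caughey}; it is also used by HLT and by \citet{liu}. The closest general result is that of \citet{zz24}, who obtain a product bound for sequential conditional randomization tests. Randomized ranks that are independent and uniform are the smoothed $p$-values of conformal prediction \citep{vovk,shafer}, and go back to the sequential probability integral transform \citep{rosenblatt}. Treating the observed assignment as one more Monte Carlo draw is classical \citep{dwass}. What we add is the choice of a single rank that does the work of every stage of the earlier proof, together with the counterexample.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:bern} and~\ref{sec:general} state the results for Bernoulli and arbitrary designs, and Section~\ref{sec:end} concludes. The proofs are in Appendix~\ref{app:proofs}.

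\section{Problem Setup}\label{sec:setup}
The units $i\in[N]$ are the nodes of an undirected graph without loops. We write $\nei_i$ for the neighbors of $i$, and $\nei(S)=\bigcup_{i\in S}\nei_i$. An assignment $\Zobs\in\{0,1\}^N$ is drawn from a known design $P$, and $z_S$ denotes the restriction of $z$ to $S$. The potential outcomes $Y(z)\in\mathbb R^N$ are non-random, and we observe $\Yobs=Y(\Zobs)$.

\begin{assumption}[Exposures]\label{a:exp}
There are ordered levels $\w_1<\dots<\w_K$, known maps $w_i:\{0,1\}^N\to\{\w_1,\dots,\w_K\}$, and functions $y_i$ such that $Y_i(z)=y_i(z_i,w_i(z))$ for all $i$ and $z$.
\end{assumption}

The leading case is the number of treated neighbors, $w_i(z)=\sum_{j\in\nei_i}z_j$, possibly truncated. When a quantity depends only on $z_S$, we evaluate it at $z_S$ without changing notation.

\subsection{Null hypothesis of monotone spillover effects}
The hypothesis of interest is $H_0=\bigcap_{k=1}^{K-1}H_{0k}$, where
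\[
H_{0k}:\quad y_i(0,\w_k)\ \ge\ y_i(0,\w_{k+1})\quad\text{for all } i\in[N].
\]
Given a $p$-value $\pval_k$ for each $H_{0k}$, Fisher's rule reports
\begin{equation}\label{eq:fisher}
\pF=1-F_{\chi^2_{2(K-1)}}\Big(-2\sum_{k=1}^{K-1}\log\pval_k\Big),
\end{equation}
where $F_{\chi^2_d}$ is the chi-squared distribution function with $d$ degrees of freedom.

\section{Overview of Main Argument}\label{sec:overview}
The test of $H_{0k}$ compares the observed assignment with assignments drawn from a set $B$, on which certain focal units stay untreated and exposed to $\w_k$ or $\w_{k+1}$. It uses a statistic of the following kind.

\begin{definition}[Exposure monotonicity]\label{def:mono}
A real statistic $t(z,y)$, defined for $z\in B$ and $y\in\mathbb R^N$, is \emph{exposure-monotone at step $k$ with focal set $A$} if it depends on $y$ only through $y_A$ and, for every $z\in B$ and $i\in A$, it is non-decreasing in $y_i$ when $w_i(z)=\w_{k+1}$ and non-increasing in $y_i$ when $w_i(z)=\w_k$.
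\end{definition}

Every statistic satisfying HLT's Definition~1 has this property. An example is the mean outcome of the focal units at level $\w_{k+1}$ minus the mean at level $\w_k$, with an empty mean set to zero.

The proof studies $s(z)=t(z,Y(z))$, the value that would have been observed under $z$. The analyst cannot compute this function, but it is fixed once $B$ is fixed. Let $U_k$ be the normalized rank of the observed assignment according to $s$, counted from the top, with random tie-breaking. There are two steps.

\paragraph{Step 1: The $p$-value is at least the rank.} Under $H_{0k}$, using $\Yobs$ in place of $Y(z)$ can only raise the statistic of a reference draw. Hence $\pval_k\ge U_k$.

\paragraph{Step 2: The ranks are independent and uniform.} Knowing $B$ reveals all treatments used by the earlier tests, yet leaves the observed assignment exchangeable with the reference draws. Hence $U_k$ is uniform given $U_1,\dots,U_{k-1}$.

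\section{Validity under Non-Uniform Bernoulli Design}\label{sec:bern}
In this section, units are treated independently with known probabilities $p_i\in[0,1]$, and $w_i(z)$ depends only on $z_{\nei_i}$.

\subsection{Preliminary concepts: Modules and cells}
\begin{definition}[Modules, after HLT]
A \emph{module} is a set of units $\mS$ split into two disjoint parts, the eligible focal units $\ef(\mS)$ and the eligible randomization units $\er(\mS)$, with $\nei(\ef(\mS))\subseteq\er(\mS)$. It is \emph{uniform} if $\nei_i=\er(\mS)$ for all $i\in\ef(\mS)$, so that these units always share one exposure.\footnote{This is automatic for neighbor counts. For other exposure maps, we take the common exposure as part of the definition.} A \emph{module set} is a family of disjoint modules.
\end{definition}

Fix module sets $\mathbb S_1,\dots,\mathbb S_{K-1}$ before seeing the assignment. Let $F_k$ be the set of eligible focal units of $\mathbb S_k$. Let $D_k$ contain all units in the modules of $\mathbb S_1,\dots,\mathbb S_k$, with $D_0=\emptyset$, and let $P_k$ be the law of $\Zobs_{D_k}$. By the definition of a module set,
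\begin{equation}\label{eq:mod}
F_k\cup\nei(F_k)\subseteq D_k,\qquad F_k\cap\nei(F_k)=\emptyset .
\end{equation}
HLT also ask that $F_k\cap D_{k-1}=\emptyset$, which we will not need. For $z\in\{0,1\}^{D_k}$, the \emph{active focal units} and the units to be re-randomized are
\[
A_k(z)=\big\{i\in F_k: z_i=0,\ w_i(z)\in\{\w_k,\w_{k+1}\}\big\},\qquad M_k(z)=\nei(A_k(z))\setminus D_{k-1}.
\]
The \emph{cell} of $z$ is
\begin{equation}\label{eq:cell}
B_k(z)=\big\{z'\in\{0,1\}^{D_k}:\ A_k(z')=A_k(z),\ \ z'=z\text{ outside } M_k(z)\big\}.
\end{equation}
Cells have three properties.
\begin{itemize}
\item[(C1)] They partition the possible values of $\Zobs_{D_k}$.
\item[(C2)] The vector $z_{D_{k-1}}$ is constant on each cell.
\item[(C3)] Each cell $B$ has a focal set $A_B\subseteq D_k$. The exposures of its units depend only on $z_{D_k}$, and throughout $B$ these units are untreated and exposed to $\w_k$ or $\w_{k+1}$.
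\end{itemize}
Property (C1) holds because the cells are the level sets of $z\mapsto(A_k(z),\,z_{D_k\setminus M_k(z)})$. Property (C2) holds because $M_k(z)$ avoids $D_{k-1}$. For (C3), take the common value of $A_k$ on the cell and use \eqref{eq:mod}.

\subsection{Testing the full monotone hypothesis, $H_0$}
For each cell $B$ of step $k$, fix an exposure-monotone statistic $t_B$ with focal set $A_B$. Algorithm~\ref{alg} gives the test. We also allow its exact version, in which the proportion in Line~4 is replaced by the probability of the same inequality for a draw from $P_k(\cdot\mid B)$.

\begin{algorithm}[ht]
\caption{Sequential test of $H_0$ with $R\ge1$ draws per step}\label{alg}
\begin{algorithmic}[1]
\FOR{$k=1,\dots,K-1$}
\STATE Set $Z^{(0)}=\Zobs_{D_k}$, and let $B$ be its cell.
\STATE Draw $Z^{(1)},\dots,Z^{(R)}$ independently from $P_k(\cdot\mid B)$.
\STATE Set $\pval_k=\frac1{R+1}\,\#\big\{0\le r\le R:\ t_B(Z^{(r)},\Yobs)\ge t_B(Z^{(0)},\Yobs)\big\}$.
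\ENDFOR
\STATE Return $(\pval_k)_{k=1}^{K-1}$ and $\pF$ from \eqref{eq:fisher}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{a:exp}, run Algorithm~\ref{alg} or its exact version with any module sets. After enlarging the probability space, there are independent $\mathrm{Unif}(0,1)$ variables $U_1,\dots,U_{K-1}$ such that $\pval_k\ge U_k$ for every $k$ for which $H_{0k}$ holds. Consequently, for all $\alpha,\alpha_1,\dots,\alpha_{K-1}\in[0,1]$:
\begin{itemize}
\item[(a)] under $H_{0k}$, $\PP(\pval_k\le\alpha)\le\alpha$;
\item[(b)] under $H_0$, $\PP(\pval_k\le\alpha_k\text{ for all }k)\le\alpha_1\cdots\alpha_{K-1}$, that is, the $p$-values are stochastically larger than uniform in the sense of HLT;
\item[(c)] under $H_0$, $\PP(\pF\le\alpha)\le\alpha$.
\end{itemize}
\end{theorem}

Conclusions (a)--(c) are those of HLT's Theorem~1. The proof is in Appendix~\ref{app:main}.

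\subsection{Relation to the printed algorithm}
At step $k$, HLT's Algorithm~2 calls their Algorithm~$1'$. It redraws the treatments in $M_k(z)$, where $z=\Zobs_{D_k}$, subject to every active focal unit keeping an exposure in $\{\w_k,\w_{k+1}\}$. Modules are disjoint and treatments are independent, so doing this module by module samples from $P_k(\cdot\mid B_k^+(z))$, where
\[
B_k^+(z)=\big\{z'\in\{0,1\}^{D_k}:\ A_k(z')\supseteq A_k(z),\ \ z'=z\text{ outside } M_k(z)\big\}.
\]
The only difference from \eqref{eq:cell} is the inclusion in place of the equality. The conditioning event $(\mathcal U_k,\mathcal Z_k)$ in their proof, on the other hand, singles out exactly the cell $B_k(z)$.

\begin{proposition}\label{prop:printed}
\begin{itemize}
\item[(a)] If all modules are uniform, then $B_k^+=B_k$. Hence Theorem~\ref{thm:main} applies to HLT's Algorithm~2 with no modification.
\item[(b)] For every $L$ and $R$, there is an experiment with $L$ non-uniform modules, $K=3$ and no treatment effects at all, in which HLT's Algorithm~2 with the difference in means satisfies
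\[
\PP\Big(\pval_1=\frac1{R+1}\Big)\ \ge\ 1-2^{-L}-R\,(3/4)^L .
\]
For $L=50$ and $R=999$, this gives $\PP(\pF<0.01)>0.999$.
\end{itemize}
\end{proposition}

\begin{remark}[Correcting the sampler]
To sample from the cell, run HLT's sampler in each module and reject any draw that activates a new focal unit. The gap in their proof is the claim, in the first step of their Appendix~A.2, that such draws never occur. Reference sets that fail to form a partition are a known source of invalid inference; see \citet{pashley} and \citet{zz23}.
\end{remark}

\begin{remark}[Comparison with previous literature]
HLT's is the only earlier proof of their theorem that we know. It could be shortened by combining the sequential theorem of \citet{zz24} with the comparison of \citet{caughey}. That route gives (a) and (b) for exact $p$-values. It leaves two further arguments to be supplied, one for finitely many draws and one for (c), which does not follow from (b) alone (Appendix~\ref{app:comb}). The variables $U_k$ make both unnecessary, and they also remove the equality null and the separate validity theorem for a single conditional test.
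\end{remark}

\section{Validity under Arbitrary Designs}\label{sec:general}
Now let $P$ and the exposure maps be arbitrary. HLT's Algorithm~3 fixes disjoint sets of units $V_1,V_2,\dots$ and applies the biclique test of \citet{puelz} to each in turn. Put $D_k=V_1\cup\dots\cup V_k$, and again let $P_k$ be the law of $\Zobs_{D_k}$.

For each value $c$ of $\Zobs_{D_{k-1}}$, a \emph{biclique decomposition} partitions the conditional support of $\Zobs_{V_k}$ into sets $\mathcal Z_j$, each paired with a set of units $\mathcal U_j\subseteq V_k$. These units have exposures determined by $z_{D_k}$, and they are untreated and exposed to $\w_k$ or $\w_{k+1}$ throughout $\{c\}\times\mathcal Z_j$. The decomposition is a function of $c$; any randomness used to compute it is fixed in advance. Take the sets $\{c\}\times\mathcal Z_j$ as cells, with focal sets $\mathcal U_j$. The exact version of Algorithm~\ref{alg} is then HLT's Algorithm~3.\footnote{We count ties, as HLT do in their Algorithm~1. The biclique $p$-value in their Appendix~D is printed with a strict inequality. This must be read as a weak one, since otherwise a constant statistic would give the $p$-value zero.}

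\begin{theorem}\label{thm:general}
For any design, all conclusions of Theorem~\ref{thm:main} hold with the biclique cells. Moreover, under $H_{0k}$,
\[
\PP\big(\pval_k\le\alpha\ \big|\ \Zobs_{D_{k-1}}\big)\le\alpha\qquad\text{for all }\alpha\in[0,1].
\]
\end{theorem}

The conditioning determines the $k$-th decomposition, so this contains HLT's Theorem~2. The proof is in Appendix~\ref{app:general}.

\section{Concluding Remarks}\label{sec:end}
The validity of these tests rests on the three properties (C1)--(C3) and on one inequality between $p$-values and ranks. The network matters only in building the cells, and the Bernoulli design only in making them easy to sample. The tie-breaking is a device of the proof and is never carried out. We have not examined whether the modules in HLT's empirical study are all uniform, and we make no claim about its findings.

\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

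\section{Proof of Results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
Fix $k$, and write $Z=\Zobs_{D_k}$ and $B$ for its cell. Let $\mu$ be the empirical distribution of $Z^{(0)},\dots,Z^{(R)}$, or $P_k(\cdot\mid B)$ in the exact version. Then
\[
\pval_k=\mu\{z:\ t_B(z,\Yobs)\ge t_B(Z,\Yobs)\}.
\]
For $z\in B$, put $s(z)=t_B(z,Y(z))$. This is well defined, because by (C3) the focal outcomes depend only on the treatments in $D_k$. With a fresh $\mathrm{Unif}(0,1)$ variable $\xi_k$, define
\[
U_k=\mu\{s>s(Z)\}+\xi_k\,\mu\{s=s(Z)\}.
\]

\underline{1. Under $H_{0k}$, $\pval_k\ge U_k$.}
Let $z\in B$ and $i\in A_B$. By (C3), both $\Yobs_i$ and $Y_i(z)$ are among the two numbers $y_i(0,\w_k)\ge y_i(0,\w_{k+1})$. So $\Yobs_i\ge Y_i(z)$ if $w_i(z)=\w_{k+1}$, and $\Yobs_i\le Y_i(z)$ if $w_i(z)=\w_k$. Exposure monotonicity gives $t_B(z,\Yobs)\ge s(z)$, and equality holds at $z=Z$. Therefore
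\[
\pval_k\ \ge\ \mu\{s\ge s(Z)\}\ \ge\ U_k .
\]

\underline{2. The $U_k$ are independent and uniform.}
Each $U_j$ is a function of $\Zobs_{D_j}$ and of the random numbers used at step $j$, including $\xi_j$. These numbers are independent across steps and independent of $\Zobs$. Condition on $B$ and on the random numbers of all steps $j<k$. This fixes the function $s$ and, by (C2), it fixes $\Zobs_{D_{k-1}}$ and $U_1,\dots,U_{k-1}$. By (C1), $Z$ now has law $P_k(\cdot\mid B)$, so $Z^{(0)},\dots,Z^{(R)}$ are i.i.d.

Condition also on $\mu$. Then $Z$ has law $\mu$, by symmetry among the draws (or trivially, in the exact version). Thus $s(Z)=x$ with probability $\mu\{s=x\}$, and in that case $U_k$ is uniform on the interval
\[
\big[\,\mu\{s>x\},\ \mu\{s\ge x\}\,\big],
\]
whose length is that same probability. These intervals tile $[0,1]$. Hence $U_k$ is uniform given everything we conditioned on, and in particular given $U_1,\dots,U_{k-1}$.

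\medskip
Claims (a) and (b) follow since $\pval_k\le\alpha$ implies $U_k\le\alpha$. For (c), the right side of \eqref{eq:fisher} is non-decreasing in each $p$-value, and it is exactly uniform when evaluated at the $U_k$, because $-2\sum_k\log U_k\sim\chi^2_{2(K-1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}
\begin{proof}
The biclique cells satisfy (C1)--(C3) by their definition, and the preceding proof used nothing else about the cells or the design. Its second step shows that $U_k$ is uniform given $\Zobs_{D_{k-1}}$. Together with $\pval_k\ge U_k$, this gives the conditional bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:printed}}
\begin{proof}
(a) Let $z'\in B_k^+(z)$, and let $i$ be an eligible focal unit of a module $\mS\in\mathbb S_k$ that is inactive under $z$. We must show that $i$ is inactive under $z'$. If $\mS$ has no active unit under $z$, then none of its treatments is redrawn, and we are done. Otherwise $i$ shares the exposure of an active unit, so it is inactive because $z_i=1$. By \eqref{eq:mod}, $z_i'=1$ as well.

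(b) Take $L$ disjoint copies of the path
\[
a\;\text{---}\;u\;\text{---}\;b\;\text{---}\;v,\qquad p_a=p_b=0,\quad p_u=\tfrac12,\quad p_v=1 .
\]
Each copy is a module of $\mathbb S_1$, with eligible focal units $a$ and $b$. Exposures are neighbor counts, so the levels are $0,1,2$ and step~1 compares $0$ with $1$. Under every assignment, the units $a$ have outcome $1$ and all other units have outcome $0$. In particular, $H_0$ holds.

In each copy, $w_a=z_u$ and $w_b=z_u+1$. If $\Zobs_u=0$, both focal units are active, and keeping $b$ active forces $z_u=0$ in every reference draw. If $\Zobs_u=1$, only $a$ is active, and HLT's sampler redraws $z_u$ as a fair coin.

Let $n\sim\mathrm{Bin}(L,1/2)$ count the copies with $\Zobs_u=1$, and suppose $n<L$. Consider a draw in which $m\le n$ of these copies have $z_u=1$. The focal units at level~$1$ are $m$ units $a$ and $L-n$ units $b$. Those at level~$0$ are $L-m\ge1$ units $a$. The difference in means is therefore
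\[
\frac{m}{m+L-n}-1,
\]
which is strictly increasing in $m$. The observed value has $m=n$, so a draw reaches it with probability $2^{-n}$. A union bound gives
\[
\PP\Big(\pval_1>\frac1{R+1}\Big)\le\PP(n=L)+R\,\mathbb E\,[2^{-n}]=2^{-L}+R\,(3/4)^L .
\]
For $L=50$ and $R=999$, the right side is below $0.001$.

The second module set is irrelevant; it may be empty or lie on additional paths. Indeed, for $K=3$ we have $\pF=q(1-\log q)$ with $q=\pval_1\pval_2\le\pval_1$. This expression increases with $q$ and is below $0.008$ at $q=0.001$.
\end{proof}

Treatment probabilities $0$ and $1$ are allowed by HLT, and both occur in their application. They are not essential here: by continuity, the failure persists for nearby probabilities in $(0,1)$.

\section{Combination of $p$-values}\label{app:comb}
HLT deduce the validity of Fisher's rule from the product bound in Theorem~\ref{thm:main}(b). That bound alone is not enough. If $U$ is uniform, the pair $(U,1-U)$ satisfies it, since
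\[
\PP(U\le\alpha_1,\ 1-U\le\alpha_2)=\max(\alpha_1+\alpha_2-1,\,0)\le\alpha_1\alpha_2 .
\]
Yet $U(1-U)\le1/4$, so the Fisher combination of this pair is always at most $(1+\log4)/4<0.6$, and it is not a valid $p$-value.

The inequalities $\pval_k\ge U_k$ supply what is needed. They show that any combination rule which is non-decreasing in each argument, and valid for independent uniform inputs, is valid for Algorithm~\ref{alg}. This includes Stouffer's rule and the weighted Fisher rule with fixed non-negative weights.

\end{document}
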